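\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\TT{\mathbb{T}_d}
\def\HH{\mathcal{H}}
\def\FF{\mathcal{F}}
\def\sV{\mathsf{V}}
\def\eps{\varepsilon}
\def\tr{\mathrm{tr}\,}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Marginal distributions and sharp correlation decay\\ in local algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be the law of the output at one vertex of a randomized local algorithm on a $d$-regular graph of large girth. Backhausz, Szegedy and Vir\'ag bounded the correlation of outputs at distance $k$ by $(k+1-2k/d)(d-1)^{-k/2}$. We prove that, for each $\mu$ with a finite moment of order greater than two, the optimal bound is $\bigl(\alpha^2(k+1-2k/d)+o(1)\bigr)(d-1)^{-k/2}$ as $k\to\infty$, where $\alpha$ is the largest correlation that $\mu$ can have with a Gaussian variable. For a fair bit $\alpha^2=2/\pi$. For two-valued outputs the formula holds at every degree, distance and density, with an absolutely bounded term in place of $o(1)$. We also describe the correlation sequences with a given marginal up to lower order terms, and we find the sharp constant in the decay of mutual information. The proof writes the Bernoulli graphing in terms of an isometry whose powers obey a central limit theorem.
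\end{abstract}

\section{Introduction}

A randomized local algorithm computes a value at each vertex of a graph, by one common rule, from independent random labels within a bounded distance. On $d$-regular graphs of large girth its output is described by a factor of i.i.d.\ process on the $d$-regular tree $\TT$. Throughout, $d\geq3$ and $q=d-1$. Backhausz, Szegedy and Vir\'ag \cite{BSV} proved that in such a process the correlation at distance $k\ge1$ has absolute value at most
$$\rho_k=(k+1-2k/d)\,q^{-k/2}.$$
Gaussian processes come arbitrarily close to this bound. However, the algorithms that produce independent sets, cuts or colorings have finitely many outputs. In this paper we ask for the optimal bound when the distribution of the output is given.

Let $\mu$ be a law on $\mathbb R$ with finite, positive variance. We write $R_k(\mu)$ for the supremum of the absolute value of the correlation at distance $k$, over all factor of i.i.d.\ processes with marginal $\mu$. We write $\alpha=\alpha(\mu)$ for the largest correlation in a coupling of $\mu$ with a Gaussian law, so $\alpha<1$ unless $\mu$ is Gaussian. Our main result (Theorem \ref{asymp}) is that
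\begin{equation}\label{main}
R_k(\mu)=\Bigl(\alpha^2\,(k+1-2k/d)+o(1)\Bigr)q^{-k/2}\qquad(k\to\infty),
\end{equation}
uniformly in $d$, if $\mu$ has a finite moment of some order greater than two. Finite variance alone gives $R_k(\mu)/\rho_k\to\alpha^2$, but it does not suffice for (\ref{main}).

Behind (\ref{main}) is an inequality valid for all $k$ and $d$ (Theorem \ref{uniform}). Under the same moment condition it improves $\rho_k$ at every single distance whenever $\mu$ is not Gaussian. For a random set of density $p\le1/2$ its error term does not depend on $p$, and for fixed $d$ the optimal bound has order
$$\bigl(1+kp\log(1/p)\bigr)\,q^{-k/2}$$
in the whole range of $k$ and $p$. In particular the factor $k$ disappears for sparse sets. (For finite subsets of a tree, a bound without this factor is in Naor and Tao \cite[Section 5]{NT}.) We do not find the exact value of $R_k(\mu)$ at a fixed $k$. For a fair bit and $k=1$, that is a question about optimal bisections by local algorithms; see \cite{L}.

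The bound of \cite{BSV} has been developed in several directions. Backhausz and Vir\'ag \cite{BV} identified the spectral measures of factor of i.i.d.\ processes. (Their result shows that a fixed process has correlations $o(\rho_k)$, with no uniformity in the rule.) Backhausz, Gerencs\'er, Harangi and Vizer \cite{BGHV} replaced the two vertices by distant subtrees. Gerencs\'er and Harangi \cite{GH} deduced from \cite{BSV} that for a process with $m$ values the mutual information at distance $k$ is at most $m(k+1)^2q^{-k}$. The last section finds the exact asymptotic constant in this problem; it is less than $0.41\log m$.

The lower bound in (\ref{main}) comes from a known construction: one applies a monotone function to the Gaussian wave of \cite{CGHV,HV}, as Lyons \cite{L} did with the sign function. The work is in the upper bound. The closest earlier result is the theorem of Backhausz and Szegedy \cite{BS} that nontrivial eigenvector processes which are weak limits of factors of i.i.d.\ are Gaussian. For fixed $d$ and odd $k$, the limit $R_k(\mu)/\rho_k\to\alpha^2$ can also be derived from it. That theorem gives no rate, and it does not treat the two ends of the spectrum jointly, although both contribute for even $k$. (Its entropy method was made quantitative in \cite{HHW}, for fourth moments of bulk eigenvectors of random regular graphs.)

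Our proof uses Brownian motions as labels, so that every process is the endpoint of a martingale. We give each label an end of the tree. This splits the adjacency operator as $\sqrt q\,(V+V^*)$, where $V$ is an isometry, and high powers of $V$ make quadratic variations almost constant. A Wiener--Hopf factorization then turns the resulting central limit theorem into the correlation bound. Brownian labels were used by Nam, Sly and Zhang \cite{NSZ} to construct factors. Orienting a tree towards an end is a standard device of harmonic analysis, and the factorization follows the classical ladder height argument \cite[Chapter XII]{F}.

\section{The Bernoulli graphing with Brownian labels}

Fix a root $o$ of $\TT$. We write $|v|$ for the distance from $v$ to $o$, and $v^-$ for the neighbor of $v\neq o$ towards $o$. The letter $C$ denotes constants that depend at most on the exponents $r$ and $s$ of the norms involved. In particular they do not depend on $d$ or $k$.

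The label of a vertex $w$ is a pair $(\xi_w,B_w)$, where $\xi_w$ is uniform in $[0,1]$ and $B_w$ is a standard Brownian motion on $[0,1]$. All of these are independent. A {\it process} is a family $X=(X_v)_{v\in\TT}$ of real functions of the labels that is equivariant under ${\rm Aut}(\TT)$. The label space is isomorphic to $[0,1]$, so these are exactly the factor of i.i.d.\ processes, or the functions on the Bernoulli graphing of \cite{BSV}. Put $\|X\|_r=\|X_o\|_r$, $\|X\|=\|X\|_2$ and $\<X,Y\>=\E X_oY_o$.

Let $(A_nX)_u$ be the sum of $X_v$ over the vertices at distance $n$ from $u$. Let $A=A_1$ and $J=A/(2\sqrt q)$. The Bernoulli graphing is Ramanujan (\cite[Theorem 2.2]{BSV}, see also \cite{LN}): $J$ is a self-adjoint contraction on square integrable processes of mean zero.

We write $T_n$ and $U_n$ for the Chebyshev polynomials of the first and second kind, and also for the operators $T_n(J)$ and $U_n(J)$. With $U_{-1}=0$ we have $2T_n=U_n-U_{n-2}$ for $n\geq1$. The recursion $U_{n+1}=2JU_n-U_{n-1}$ gives
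\begin{equation}\label{spheres}
q^{n/2}U_n=A_n+A_{n-2}+A_{n-4}+\cdots.
\end{equation}
Hence, if $u$ and $v$ have distance $k\geq1$,
\begin{equation}\label{cov}
\E X_uY_v=\frac{\<X,A_kY\>}{dq^{k-1}}=q^{-k/2}\Bigl\langle X,\frac{(d-2)U_k+2T_k}{d}\,Y\Bigr\rangle .
\end{equation}
For centered processes this is at most $\rho_k\|X\|\|Y\|$ in absolute value, which is the bound of \cite{BSV}. We will need an estimate in $L^r$ that has no polynomial factor.

\begin{lemma}\label{Lr}
If $1<r<2$ and the process $X\in L^r$ has mean zero, then $\|U_nX\|_r\leq Cq^{n(1/r-1/2)}\|X\|_r$.
\end{lemma}

\begin{proof}
By (\ref{spheres}), the norm of $U_n$ on $L^1$ is at most $q^{-n/2}(1+q+\dots+q^n)\le2q^{n/2}$. So the map $X\mapsto T_n(X-\E X_o)$ has norm at most $4q^{n/2}$ on $L^1$, and at most $1$ on $L^2$. By the Riesz--Thorin theorem its norm on $L^r$ is at most $4q^{n(1/r-1/2)}$. Now sum these bounds in $U_n=2T_n+2T_{n-2}+\cdots$, where the last term is $2T_1$ or $T_0$.
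\end{proof}

Let $\FF_t$ be the completed $\sigma$-algebra generated by all the $\xi_w$ and by all the $B_w$ up to time $t$. Let $\mathcal M$ be the space of $Z\in L^2(\FF_1)$ with $\E(Z\mid\FF_0)=0$. By It\^o's representation theorem \cite[Chapter V]{RY}, each $Z\in\mathcal M$ has a unique expression $Z=\sum_w\int_0^1H_w\,dB_w$ with predictable, square integrable integrands. (Countably many Brownian motions are handled by approximation in $L^2$.) If $Z'$ has integrands $H'_w$, put
$$[Z,Z']=\sum_w\int_0^1H_wH_w'\,dt,\qquad [Z]=[Z,Z].$$
Then $\E[Z,Z']=\E ZZ'$. For $1<r<\infty$, the inequalities of Burkholder--Davis--Gundy and Doob \cite[Chapters II and IV]{RY} give
\begin{equation}\label{bdg}
C^{-1}\|Z\|_r\leq\|[Z]^{1/2}\|_r\leq C\|Z\|_r.
\end{equation}

Let $\HH$ be the Hilbert space of processes with $X_o\in\mathcal M$. For $X,Y\in\HH$ we write $[X,Y]$ for the process $v\mapsto[X_v,Y_v]$. Every factor of i.i.d.\ can be realized using only the variables $B_w(1)$, and we always realize the processes of our theorems in this way. They then lie in $\HH$ once they are centered.

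From each vertex $w$ start a non-backtracking ray which always moves to the available neighbor with the smallest label $\xi$. For a directed edge $uv$, let $\chi_{uv}(w)=1$ if this ray eventually stays on the side of $v$, and let $\chi_{uv}(w)=0$ otherwise. These variables are $\FF_0$-measurable. Therefore
$$Q_{uv}Z=\sum_w\int_0^1\chi_{uv}(w)H_w\,dB_w$$
defines an equivariant family of commuting orthogonal projections on $\mathcal M$. They satisfy
\begin{equation}\label{Q}
Q_{uv}+Q_{vu}=1,\qquad\sum_{v\sim u}Q_{uv}=1,\qquad Q_{uv}Q_{vv'}=Q_{vv'}\quad(v'\neq u).
\end{equation}

\begin{definition}
For $X\in\HH$ let $(VX)_u=q^{-1/2}\sum_{v\sim u}Q_{uv}X_v$.
\end{definition}

\begin{lemma}\label{isom}
The operator $V$ is an isometry of $\HH$, and $V+V^*=2J$ on $\HH$. Moreover, for $n\geq1$,
\begin{equation}\label{UV}
U_n=\sum_{j=0}^nV^jV^{*(n-j)},\qquad (V^nX)_o=q^{-n/2}\sum_{|v|=n}Q_{v^-v}X_v.
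\end{equation}
\end{lemma}

\begin{proof}
By symmetry and (\ref{Q}) we have $\E(Q_{vu}X_v)^2=\|X\|^2/d$, so $\E(Q_{uv}X_v)^2=q\|X\|^2/d$. The $d$ terms of $(VX)_u$ are orthogonal, and thus $\|VX\|=\|X\|$.

For any directed edge $uv$ we have $\<Y,VX\>=dq^{-1/2}\,\E(X_v\,Q_{uv}Y_u)$. It follows that $(V^*Y)_v=q^{-1/2}\sum_{u\sim v}Q_{uv}Y_u$, and (\ref{Q}) gives $V+V^*=2J$. Since $V^*V=1$, the first sum in (\ref{UV}) satisfies the recursion of $U_n$. For the second formula, expand $V^n$ over walks. Those that backtrack vanish because $Q_{uv}Q_{vu}=0$, and along the others only the last projection survives.
\end{proof}

\section{A central limit theorem on the tree}

From now on $2<s<4$, $1/s+1/s'=1$ and
$$\kappa=q^{1/2-1/s}\ \geq\ \kappa_0=2^{1/2-1/s}>1.$$
The terms of $(V^nY)_o$ in (\ref{UV}) need not be independent. We show that their sum is nevertheless almost Gaussian, at a rate that does not depend on the rule.

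\begin{theorem}\label{clt}
Let $Y\in\HH\cap L^s$ and $n\geq0$. On an extension of the probability space there is a standard normal variable $G$ such that
$$\bigl\|(V^nY)_o-\|Y\|\,G\bigr\|_s\leq C\kappa^{-n}\|Y\|_s.$$
\end{theorem}

We prepare the proof with two lemmas.

\begin{lemma}\label{bracket}
For $Y,Z\in\HH$, $1<r<2$ and $n\geq0$,
$$\bigl\|[V^nY,V^nZ]-\<Y,Z\>\bigr\|_r\leq Cq^{-n(1-1/r)}\bigl\|[Y]^{1/2}[Z]^{1/2}\bigr\|_r.$$
\end{lemma}

\begin{proof}
Put $W=[Y]^{1/2}[Z]^{1/2}$ and $b_n=q^n[V^nY,V^nZ]$. For each $w$, exactly one vertex $v$ with $|v|=n\ge1$ has $\chi_{v^-v}(w)=1$. So (\ref{UV}) gives
$$b_n(o)=\sum_{|v|=n}[Q_{v^-v}Y_v,Z_v]\qquad(n\geq1).$$
We claim that $Ab_n=b_{n+1}+qb_{n-1}$ for $n\geq1$. For $n\geq2$, the sum $(Ab_n)(o)$ counts the edge $v^-v$ once if $|v|=n+1$, and $q$ times if $|v|=n-1$. For $n=1$ it equals $b_2(o)+\sum_{u\sim o}[Q_{uo}Y_o,Z_o]$, and $\sum_{u\sim o}Q_{uo}=q$.

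Let $D=Ab_0-b_1$, so that $D_o=\sum_{v\sim o}[Q_{vo}Y_v,Z_v]$. By the Cauchy--Schwarz inequality, $|b_0|\leq W$ and $\sum_{u\sim v}|[Q_{vu}Y_v,Z_v]|\leq W_v$. The $d$ terms of the last sum have the same law, so each has $L^r$ norm at most $d^{-1/r}\|W\|_r$. Hence $\|D\|_r\leq d^{1-1/r}\|W\|_r\leq2\sqrt q\,\|W\|_r$.

Let a bar denote centering, which commutes with $A$. Solving the recursion, we get
$$q^{-n/2}\,\overline{b_n}=U_n\overline{b_0}-q^{-1/2}U_{n-1}\overline D.$$
The mean of $q^{-n}b_n$ is $\<Y,Z\>$, so Lemma \ref{Lr} gives the result.
\end{proof}

\begin{lemma}\label{timechange}
Let $Z\in\mathcal M$ and $\sigma\geq0$. On an extension of the probability space there is a standard normal $G$ with $\|Z-\sigma G\|_s\leq C\|[Z]-\sigma^2\|_{s/2}^{1/2}$. If $\psi\in C^2(\mathbb R)$ and $|\psi''|\leq\Lambda$, then
$$|\E\psi(Z)-\E\psi(\sigma G)|\leq\tfrac12\Lambda\,\|[Z]-\sigma^2\|_1.$$
\end{lemma}

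\begin{proof}
By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, on an extension we have $Z=\widetilde B_\tau$, where $\widetilde B$ is a Brownian motion in a filtration for which $\tau=[Z]$ is a stopping time. Take $\sigma G=\widetilde B_{\sigma^2}$. The difference $Z-\sigma G=\int(1_{t\leq\tau}-1_{t\leq\sigma^2})\,d\widetilde B_t$ has quadratic variation $|\tau-\sigma^2|$. So the first claim is the Burkholder--Davis--Gundy inequality. Since $\E\tau<\infty$ and $\psi$ grows at most quadratically, It\^o's formula gives $\E\psi(Z)-\E\psi(\sigma G)=\frac12\E\int_{\sigma^2}^\tau\psi''(\widetilde B_t)\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Lemma \ref{bracket} with $r=s/2$ and (\ref{bdg}) give $\|[V^nY]-\|Y\|^2\|_{s/2}\leq C\kappa^{-2n}\|Y\|_s^2$. Apply Lemma \ref{timechange}.
\end{proof}

\begin{corollary}\label{bounded}
If $X\in\HH\cap L^s$ and $j\geq i\geq0$, then $\|V^jV^{*i}X\|_s\leq C\|X\|_s$.
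\end{corollary}

\begin{proof}
For $Y\in\HH$ we have $[V^iY]_o\leq q^{-i}\sum_{|v|=i}[Y_v]$. Since $s'/2<1$, this gives $\E[V^iY]_o^{s'/2}\leq2q^{i(1-s'/2)}\E[Y]_o^{s'/2}$. By (\ref{bdg}), $\|V^iY\|_{s'}\leq C\kappa^i\|Y\|_{s'}$. For a bounded process $f$, take $Y=f-\E(f\mid\FF_0)$. Then
$$\<V^{*i}X,f\>=\<X,V^iY\>\leq C\kappa^i\|X\|_s\|f\|_{s'}.$$
Thus $\|V^{*i}X\|_s\leq C\kappa^i\|X\|_s$, and Theorem \ref{clt} yields $\|V^jV^{*i}X\|_s\leq C\|X\|+C\kappa^{i-j}\|X\|_s$.
\end{proof}

If $X_o$ has law $\mu$, let $\Gamma(X)=\Gamma(\mu)$ be the maximum of $\E X_oG$ over all couplings with a standard normal $G$. Thus $\Gamma(\mu)$ is $\alpha(\mu)$ times the standard deviation. The unique maximizing coupling is $(F(G),G)$, where $F$ is the nondecreasing function for which $F(G)$ has law $\mu$ \cite[Chapter 2]{Vi}. In particular $\alpha(\mu)>0$.

\begin{corollary}\label{split}
For $X\in\HH$ and $n\geq0$ there is $y_n\in\HH$ with $\|y_n\|\leq\Gamma(X)$ such that
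$$|\<X-y_n,V^nY\>|\leq C\kappa^{-n}\|X\|_{s'}\|Y\|_s\qquad\text{for all }Y\in\HH\cap L^s.$$
\end{corollary}

\begin{proof}
Consider the seminorm $\Gamma(X)\|Y\|+C\kappa^{-n}\|X\|_{s'}\|Y'\|_s$ on pairs $(Y,Y')\in\HH\oplus(\HH\cap L^s)$. By Theorem \ref{clt} and H\"older's inequality, it dominates the functional $(Y,Y)\mapsto\<X,V^nY\>$ on the diagonal. Extend this functional by the Hahn--Banach theorem. On the first summand it is represented by a vector $y'$ with $\|y'\|\leq\Gamma(X)$. Take $y_n=V^ny'$.
\end{proof}

\section{Random processes with a given marginal}\label{marginal}

Let $X_o$ have law $\mu$, and put
$$\beta_s(\mu)=\frac{\|X_o-\E X_o\|_s\,\|X_o-\E X_o\|_{s'}}{{\rm var}\,X_o}\ \geq1.$$

\begin{theorem}\label{uniform}
Let $2<s<4$, and let $\mu$ have positive variance and a finite $s$-th moment. For all $d\geq3$ and $k\geq1$,
$$\alpha(\mu)^2\rho_k\ \leq\ R_k(\mu)\ \leq\ \alpha(\mu)^2\rho_k+C\beta_s(\mu)\,q^{-k/2},$$
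where $C$ depends only on $s$.
\end{theorem}

\begin{theorem}\label{asymp}
Let $\mu$ have finite, positive variance. Then $R_k(\mu)/\rho_k\to\alpha(\mu)^2$ as $k\to\infty$. If $\mu$ has a finite moment of some order greater than two, then
$$q^{k/2}\bigl(R_k(\mu)-\alpha(\mu)^2\rho_k\bigr)\to0.$$
Both limits are uniform in $d\geq3$.
\end{theorem}

We begin with the lower bound. As in \cite{BSV}, consider the set $\mathcal X_d$ of sequences
$$x_k=q^{-k/2}\int\frac{(d-2)U_k+2T_k}{d}\,d\eta\qquad(k\geq1),$$
where $\eta$ is a probability measure on $[-1,1]$. The point mass at $1$ gives $x_k=\rho_k$. Let $c_1,c_2,\dots$ be the coefficients of the standardized version of $F$ in the orthonormal Hermite basis. Then $c_1=\alpha(\mu)$ and $\sum c_n^2=1$.

\begin{lemma}\label{lower}
Let $\mu$ have finite, positive variance and let $x\in\mathcal X_d$. Then $k\mapsto\sum_{n\ge1}c_n^2x_k^n$ is a pointwise limit of correlation sequences of rules of finite radius with marginal $\mu$. In particular $R_k(\mu)\geq\alpha(\mu)^2\rho_k$.
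\end{lemma}

\begin{proof}
Let $\zeta$ be an i.i.d.\ standard normal process. Its spectral measure $\nu$ for $J$ is the rescaled Kesten--McKay measure, whose support is $[-1,1]$. For a polynomial $p$, the process $p(J)\zeta$ is Gaussian, has finite radius, and has spectral measure $p^2\nu$. Probability measures of this form are weakly dense, so by (\ref{cov}) we can make the correlations converge to $x$. Apply $F$ at each vertex and use Mehler's formula.
\end{proof}

Corollaries \ref{bounded} and \ref{split} control the operators $V^jV^{*i}$ with $j\geq i$. So we want a factorization of $k+1\mp U_k$ with a factor made of such operators.

Let $\mathcal A$ be the Banach $*$-algebra of real formal sums $f=\sum_{j,i\geq0}f_{ji}\sV^j\sV^{*i}$, with the relation $\sV^*\sV=1$ and the norm $|f|=\sum|f_{ji}|$. Substituting $V$ for $\sV$ lets $f$ act on $\HH$ with norm at most $|f|$. The word $\sV^j\sV^{*i}$ has {\it degree} $j-i$ and {\it height} $j$. Degrees add under multiplication and change sign under $*$. Put $|f|_a=\sum_{j<a}\sum_i|f_{ji}|$. Multiplication on the right never decreases the height, so $|fg|_a\leq|f|_a|g|$.

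\begin{lemma}\label{wh}
Let $k\geq1$, $\lambda=k+1$ and $\eps=\pm1$. There is $L=L_0+\dots+L_k\in\mathcal A$, with $L_m$ homogeneous of degree $m$, such that on $\HH$
$$\eps U_k=L+L^*-\lambda^{-1}L^*L.$$
Moreover $|L_m|\leq C$ and $|L_m|_a\leq Ca/\lambda$ for all integers $a\geq1$, with $C$ absolute.
\end{lemma}

\begin{proof}
Let $W_1,W_2,\dots$ be independent and uniform among the words $\sV^j\sV^{*(k-j)}$, $0\leq j\leq k$. Their mean $\Pi$ is self-adjoint and acts as $U_k/\lambda$. Put $P_n=W_1\cdots W_n$. The degree $S_n$ of $P_n$ is a symmetric random walk. Let $\tau$ be the first $n\geq1$ with $S_n\geq0$. For $|t|<1$ put
$$\Phi=\E\sum_{0\le n<\tau}t^nP_n,\qquad K=\E\,t^\tau P_\tau=K_0+\dots+K_k,$$
where $K_m$ has degree $m$. The event $\{n<\tau\}$ and $P_n$ are independent of $W_{n+1}$, so $\Phi(1-t\Pi)=1-K$.

All terms of $\Phi-1$ have negative degree. Therefore the self-adjoint element $\Phi(1-t\Pi)\Phi^*=(1-K)\Phi^*$ has no terms of negative degree, and so it equals its part of degree zero, which is $1-K_0$. Thus $K_0$ is self-adjoint. Since $|K|<1$, we also get $\Phi^*=(1-K)^{-1}(1-K_0)$. Substituting this into $(1-t\Pi)\Phi^*=(1-K)^*$ gives
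\begin{equation}\label{factor}
1-t\Pi=(1-K)^*(1-K_0)^{-1}(1-K).
\end{equation}
We have $|K_0|\leq\P(S_1\leq0)\leq2/3$, and $K$ converges in norm as $t\to\eps$. So (\ref{factor}) holds for $t=\eps$, which we now assume.

Call $n$ a visit if $1\leq n<\tau$ and $S_n\geq-k$. A step is at least $k/2$ with probability at least $1/4$. So at a visit $n$, the conditional probability of $\tau\leq n+2$ is at least $1/16$. At most two visits satisfy this inequality. Hence the expected number of visits, given $W_1$, is at most $32$. If $\tau>1$ then $\tau-1$ is a visit, and each value of a step has probability at most $1/\lambda$. It follows that
$$\P(\tau>1,\ S_\tau=m\mid W_1)\leq32/\lambda,\qquad |K_m|\leq\P(S_\tau=m)\leq33/\lambda.$$
If $a\leq k/2$ and $P_\tau$ has height less than $a$, then so has $W_1$, and $\tau>1$. This gives $|K_m|_a\leq32a/\lambda^2$. For $a>k/2$ we have $|K_m|_a\leq33/\lambda\leq66a/\lambda^2$.

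The binomial series gives $(1-K_0)^{-1/2}=1+K_0\Theta$, where $\Theta$ has degree zero and $|\Theta|\leq C$. By (\ref{factor}), $M=(1+K_0\Theta)(1-K)$ satisfies $1-\eps\Pi=M^*M$. So $L=\lambda(1-M)=\lambda K-\lambda K_0\Theta(1-K)$ has all the required properties.
\end{proof}

We fix some notation for the two proofs. Given $X\in\HH\cap L^s$, $k$ and $\eps$, put
$$N_m=L_mX,\qquad h=\Bigl\lceil\frac{2\log\lambda}{\log\kappa_0}\Bigr\rceil,\qquad y=\frac1\lambda\sum_{m\geq0}N_m,\qquad\tilde y=\frac1\lambda\sum_{m\geq h}N_m,$$
where $N_m=0$ for $m>k$. By Lemma \ref{wh} we have $\|N_m\|\leq C\|X\|$ and
\begin{equation}\label{quad}
\eps\<X,U_kX\>=\lambda\bigl(2\<X,y\>-\|y\|^2\bigr),\qquad\|y-\tilde y\|\leq Ch\|X\|/\lambda.
\end{equation}
Each $N_m$ is an absolutely convergent combination of the vectors $V^{m+i}V^{*i}X$. So Corollary \ref{bounded} gives
\begin{equation}\label{range}
N_m=V^n(V^{*n}N_m),\qquad\|V^{*n}N_m\|_s\leq C\|X\|_s\qquad(n\leq m).
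\end{equation}
Consequently (\ref{range}) also holds with $\tilde y$ in place of $N_m$, for $n\leq h$.

\begin{proof}[Proof of Theorem \ref{uniform}]
Center and scale the process so that $\|X\|_s\|X\|_{s'}=1$. Then $\Gamma=\Gamma(X)\leq\|X\|\leq1$. Put $\Delta=\eps\<X,U_kX\>-\lambda\Gamma^2$. By (\ref{cov}), for $u,v$ at distance $k$,
\begin{equation}\label{excess}
q^{k/2}\bigl(\eps\,\E X_uX_v-\Gamma^2\rho_k\bigr)=\frac{d-2}d\,\Delta+\frac2d\bigl(\eps\<X,T_kX\>-\Gamma^2\bigr).
\end{equation}
It is enough to show that $\Delta\leq C$. If $\Delta<-2$ then (\ref{excess}) is even negative, so we assume $\Delta\geq-2$.

Take $y_n$ from Corollary \ref{split}. By (\ref{range}),
\begin{equation}\label{small}
|\<X-y_n,N_m\>|\leq C\kappa^{-n}\qquad(m\geq n).
\end{equation}
For $m<n$ the left side is at most $C$. Using (\ref{quad}) and expanding the square, we obtain
\begin{equation}\label{key}
\Delta+\lambda\|y_n-y\|^2+\lambda(\Gamma^2-\|y_n\|^2)=2\sum_m\<X-y_n,N_m\>\leq C(n+\lambda\kappa^{-n}).
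\end{equation}
Hence $\|y_n-y\|^2\leq C((n+1)/\lambda+\kappa^{-n})$ for every $n$. For $m<h$ this and (\ref{small}) give
$$|\<X-y_h,N_m\>|\leq C\kappa^{-m}+C\|y_m-y_h\|\leq C\kappa^{-m/2}+C\sqrt{h/\lambda}.$$
Now use the equality in (\ref{key}) again, with $n=h$. The terms with $m\geq h$ contribute at most $C\lambda\kappa^{-h}\leq C/\lambda$. So for every integer $\ell\geq0$,
\begin{equation}\label{final}
\Delta\leq2\sum_{m<\ell}|\<X-y_h,N_m\>|+C\kappa_0^{-\ell/2}+Ch^{3/2}\lambda^{-1/2}.
\end{equation}
The choice $\ell=0$ gives $\Delta\leq C$. The lower bound is Lemma \ref{lower}.
\end{proof}

For later use we record what we proved: for $X\in\HH\cap L^s$ and $k\geq0$,
\begin{equation}\label{Ubound}
|\<X,U_kX\>|\leq(k+1)\Gamma(X)^2+C\|X\|_s\|X\|_{s'}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{asymp}]
By Lemma \ref{lower} only upper bounds are needed. For the first limit, standardize $X$, and let $X'$ be its centered truncation at a level for which $\|X-X'\|\leq\delta$. This level depends only on $\mu$ and $\delta$. We have $\Gamma(X')\leq\Gamma(X)+\delta$, and by (\ref{cov}) the covariances of $X$ and $X'$ at distance $k$ differ by at most $2\delta\rho_k$. Apply Theorem \ref{uniform} to $X'$, and let $k\to\infty$ and then $\delta\to0$.

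For the second limit choose $s\in(2,4)$ such that $\mu$ has a finite $s$-th moment, and keep the normalization of the previous proof. Let $k\to\infty$, while $d$, $\eps$ and $X$ vary with $k$ and the law of $X_o$ stays fixed. We must show that the upper limit of (\ref{excess}) is at most zero. Again we may assume $\Delta\geq-2$, so $\Delta$ is bounded.

By (\ref{key}) with $n=h$, we have $\|y_h-y\|\to0$ and $\|y_h\|\to\Gamma>0$. Then (\ref{quad}) gives $\|\tilde y\|\to\Gamma$ and $\<X,\tilde y\>\to\Gamma^2$. Put
$$g=\tilde y/\|\tilde y\|,\qquad z=X-\<X,g\>g.$$
Then $\<X,g\>\to\Gamma$, $\<z,g\>=0$, $\|z\|\le1$ and $\|X-y_h-z\|\to0$. For $n\leq h$ we have $g=V^nV^{*n}g$ and $\|V^{*n}g\|_s\leq C_\mu$, where $C_\mu$ depends only on $\mu$ and $s$. We claim that
\begin{equation}\label{claim}
\lim_{a\to\infty}\ \limsup_{k\to\infty}\|V^{*a}z\|=0.
\end{equation}

Lemma \ref{bracket} and Theorem \ref{clt}, with $n=h$, show that $\|[g]-1\|_1\to0$ and that $g_o$ converges in law to a standard normal $G$. The pairs $(X_o,g_o)$ are bounded in $L^s$, so each of their limit laws is a coupling that attains $\Gamma$. By uniqueness, $(X_o,g_o)$ converges in law to $(F(G),G)$. Let $f$ be smooth with $|f'|\leq\Lambda<\infty$. Then
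$$\|X_o-f(g_o)\|_2\to\|F(G)-f(G)\|_2.$$

Fix $a$, take $k$ so large that $h\geq a$, and put $Z=V^aV^{*a}z$. Then $\|Z\|\leq1$, $\<g,Z\>=0$ and $\|V^{*a}z\|^2=\<X,Z\>$. Apply Lemma \ref{bracket} to $V^{*a}g$ and $V^{*a}z$ with $1/r=1/s+1/2$. By H\"older's inequality and (\ref{bdg}), it gives $\|[g,Z]\|_1\leq C_\mu\kappa_0^{-a}$. Let $\psi'=f$ and $t>0$. Taylor's formula and Lemma \ref{timechange} give
\begin{align*}
t\,\E f(g_o)Z_o&\leq\E\psi(g_o+tZ_o)-\E\psi(g_o)+\tfrac12\Lambda t^2\\
&\leq\Lambda\bigl(\|[g]-1\|_1+t\,\|[g,Z]\|_1+t^2\bigr).
\end{align*}
Divide by $t$, let $k\to\infty$ and then $t\to0$. We find that
$$\limsup_{k\to\infty}\|V^{*a}z\|^2\leq\|F(G)-f(G)\|_2+C_\mu\Lambda\kappa_0^{-a}.$$
Let $a\to\infty$, and then let $f$ approach $F$. This proves (\ref{claim}).

Separating the words of height less than $a$ in $L_m$, we get $|\<z,N_m\>|\leq C\|V^{*a}z\|+Ca/\lambda$ from Lemma \ref{wh}. So $\<X-y_h,N_m\>\to0$ for each $m$. Since $\ell$ is arbitrary in (\ref{final}), we conclude that $\limsup\Delta\leq0$.

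It remains to show that $\limsup|\<X,T_kX\>|\leq\Gamma^2$. For this it is enough that $\<z,T_kg\>\to0$ and $\<z,T_kz\>\to0$. The operator $P=\eps U_k/\lambda$ is a self-adjoint contraction that commutes with $T_k$. By (\ref{UV}), $\|Pz\|\leq a/\lambda+\|V^{*a}z\|$, so $\|Pz\|\to0$. Since $\<X,PX\>\to\Gamma^2$, it follows that $\<g,Pg\>\to1$, and hence $\|g-Pg\|\to0$. Therefore
$$\<z,T_kg\>=\<Pz,T_kg\>+o(1)\to0.$$
Finally, $z'=z-V^aV^{*a}z$ is annihilated by $V^{*a}$. By (\ref{UV}) we have $\<z',U_nz'\>=0$ for $n\geq2a$, so $\<z',T_kz'\>=0$ for $k\geq2a+2$. For such $k$ we get $|\<z,T_kz\>|\leq2\|V^{*a}z\|$, and (\ref{claim}) completes the proof.
\end{proof}

The Ramanujan property alone cannot give these theorems. Join two copies of $K_9$ by a $2$-regular bipartite graph. The result is $10$-regular, with eigenvalues $10$ and $6=2\sqrt9$ and all others in $[-3,1]$, so it is Ramanujan. The function that is $1$ on one copy and $-1$ on the other has eigenvalue $6$. The associated process on the tree, as in \cite[Section 3]{BSV}, consists of fair bits and has correlation exactly $\rho_k$.

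\section{Local algorithms on finite graphs}

Consider a rule of radius $r$ on a $d$-regular graph of girth at least $k+2r+2$. Its outputs at two vertices of distance $k$ have the same joint law as on $\TT$. So the upper bounds of Section \ref{marginal} hold on such graphs, whatever the radius. They are optimal in the same sense as on the tree, because Lemma \ref{lower} uses rules of finite radius.

We spell out the case of algorithms that select a set of vertices. For $0<p\le1/2$ define $t$ by $\P(G>t)=p$, and put
$$\alpha_p^2=\frac{e^{-t^2}}{2\pi p(1-p)}.$$
Then $\alpha_{1/2}^2=2/\pi$, and $\alpha_p^2\sim2p\log(1/p)$ as $p\to0$.

\begin{theorem}\label{sets}
There is an absolute constant $C$ with the following property. Suppose that a local algorithm of radius $r$ selects each vertex with probability $p\leq1/2$, in a $d$-regular graph of girth at least $k+2r+2$. Then the correlation of its decisions at distance $k$ has absolute value at most
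$$\bigl(\alpha_p^2\,(k+1-2k/d)+C\bigr)(d-1)^{-k/2}.$$
The supremum over all such algorithms is at least $\alpha_p^2\rho_k$. It also lies between two positive multiples of $(1+kp\log(1/p))(d-1)^{-k/2}$, with constants that depend only on $d$.
\end{theorem}

\begin{proof}
For the Bernoulli law $\mu$ with mean $p$, the function $F$ is the indicator of $(t,\infty)$, so $\alpha(\mu)=\alpha_p$. For $b\geq1$ we have $\E|X_o-p|^b\leq2p(1-p)$, so $\beta_3(\mu)\leq2$. The first two claims follow from Theorem \ref{uniform} and Lemma \ref{lower}.

For the last claim we still need a lower bound of order $q^{-k/2}$. Mark the vertices independently, and select $v$ if the ball of radius $r$ around $v$ contains a mark. Choose the marking probability so that the density is $p$. Let $\vartheta$ be the size of the intersection of two such balls with centers at distance $k$, divided by the size of a ball. The correlation is
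$$\frac{(1-p)^{2-\vartheta}-(1-p)^2}{p(1-p)}\geq(1-p)\vartheta\geq\vartheta/2.$$
As computed in \cite[Section 5]{BSV}, when $r\to\infty$ the ratio $\vartheta$ tends to $q^{-k/2}$ for even $k$, and to $(2\sqrt q/d)\,q^{-k/2}$ for odd $k$.
\end{proof}

Letting $p\to0$ in this example shows that the term $o(1)$ in (\ref{main}) cannot be uniform in $p$.

We close the section with an example showing that finite variance does not suffice for (\ref{main}). Let $k_1<k_2<\cdots$ be arbitrary. As in Lemma \ref{lower}, choose polynomials $p_j$ such that $Y^j=p_j(J)\zeta$ has variance $2^{-j}$ and correlation at least $\frac34\rho_{k_j}$ at distance $k_j$. These two quantities are the same for every standardized i.i.d.\ process $\zeta$. Let $\zeta_v=\pm\delta^{-1/2}$ with probability $\delta/2$ each, and $\zeta_v=0$ otherwise. If $\delta=\delta_j$ is small, then $\Gamma(Y^j)\leq\|G\|_3\|Y^j\|_{3/2}\leq2^{-j-3}$.

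Take the $Y^j$ independent. Let $\mu$ be the law of $\sum_{j\ge1}Y^j_o$, which has variance one, and let $\mu_j$ be the law of this sum without its $j$-th term. Since $\Gamma$ is subadditive, $\Gamma(\mu_j)^2\geq\alpha(\mu)^2-2^{-j-2}$. Add to $Y^j$ an independent process with marginal $\mu_j$ from Lemma \ref{lower}. This gives
$$R_{k_j}(\mu)\geq\bigl(\alpha(\mu)^2+2^{-j-1}\bigr)\rho_{k_j}.$$
So the first limit in Theorem \ref{asymp} can be arbitrarily slow.

\section{Correlation sequences with a given marginal}

By \cite[Theorem 5.1]{BSV}, $\mathcal X_d$ is the closure of the set of all correlation sequences. We show that prescribing the marginal shrinks this set by the factor $\alpha^2$, up to an error of smaller order than $\rho_k$. We also obtain an improvement on $\rho_k$ at every distance. In this section $\mu$ has a finite $s$-th moment, $\alpha=\alpha(\mu)$ and $\beta=\beta_s(\mu)$.

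\begin{theorem}\label{char}
If $(\gamma_k)$ is the correlation sequence of a process with marginal $\mu$, then there is $x\in\mathcal X_d$ such that
$$|\gamma_k-\alpha^2x_k|\leq C\beta k^{1/3}q^{-k/2}\qquad(k\geq1).$$
Conversely, for every $x\in\mathcal X_d$, some pointwise limit $(\gamma_k)$ of such sequences satisfies $|\gamma_k-\alpha^2x_k|\leq\rho_k^2$ for all $k\geq1$.
\end{theorem}

\begin{theorem}\label{strict}
There is $c>0$, depending only on $s$, such that for all $d\geq3$ and $k\geq1$,
$$R_k(\mu)\leq\bigl(1-c(1-\alpha^2)^3\beta^{-2}\bigr)\rho_k.$$
\end{theorem}

In both proofs $X$ is standardized and $\sigma$ is its spectral measure for $J$. We write points of $[-1,1]$ as $\cos\theta$ with $0\leq\theta\leq\pi$. Then $U_n=\sum_{j=0}^ne^{i(n-2j)\theta}$. Since $|\sin j\theta|\leq j\sin\theta$, we have
\begin{equation}\label{taylor}
U_{2n}\geq(2n+1)(1-2n^2\sin^2\theta).
\end{equation}

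\begin{proof}[Proof of Theorem \ref{char}]
We use the identity $U_n^2=U_0+U_2+\dots+U_{2n}$. By (\ref{Ubound}), $\int U_n^2\,d\sigma\leq(n+1)^2\alpha^2+C\beta(n+1)$. By (\ref{taylor}), $U_n^2\geq(n+1)^2(1-2n^2\sin^2\theta)$. For $\delta>0$ take $n=\lfloor\delta^{-2/3}\rfloor$. We get
$$\sigma(\sin\theta\leq\delta)\leq\alpha^2+\frac{C\beta}{n+1}+2n^2\delta^2\leq\alpha^2+C\beta\delta^{2/3}.$$
Write $\sigma=\alpha^2\eta+\sigma'$, where $\alpha^2\eta$ is a part of mass $\alpha^2$ with the smallest values of $\sin\theta$. Then $\sigma'(\sin\theta\leq\delta)\leq C\beta\delta^{2/3}$. Since $|U_k|\leq\min(k+1,1/\sin\theta)$,
$$\int|U_k|\,d\sigma'\leq C\beta\int_0^{k+1}t^{-2/3}\,dt\leq C\beta k^{1/3}.$$
By (\ref{cov}), the sequence $x$ defined by $\eta$ works. The converse follows from Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
Assume $\alpha<1$ and put $\mathcal E=\int\sin^2\theta\,d\sigma$. By (\ref{Ubound}) and (\ref{taylor}), $1-2n^2\mathcal E\leq\alpha^2+C\beta/(2n+1)$, where we may take $C\ge1$. The choice $n=\lceil C\beta/(1-\alpha^2)\rceil$ gives $\mathcal E\geq(1-\alpha^2)^3/(4C\beta)^2$.

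Pair consecutive terms in the exponential sum for $U_k$. At least two thirds of the terms are paired, and each pair has absolute value $2|\cos\theta|\leq2-\sin^2\theta$. So $|U_k|\leq(k+1)(1-\frac13\sin^2\theta)$. Since $(d-2)(k+1)\geq2$, formula (\ref{cov}) bounds the absolute value of the correlation by $(1-\mathcal E/6)\rho_k$.
\end{proof}

\section{Finite alphabets, Gaussian vectors and mutual information}

In this last section the output lies in a finite set, and we measure dependence by mutual information, with natural logarithms. Fix $d$ and a law $\pi$ of full support on $m\geq2$ points, and let $\mathbb H(\pi)$ be its entropy. Let $I_k(\pi)$ be the supremum of $I(S_u;S_v)$, for $u,v$ at distance $k$, over all factors of i.i.d.\ $S$ with marginal $\pi$.

Given a coupling of a variable $S_o$ of law $\pi$ with a standard Gaussian vector $G$ of any finite dimension, let $\Sigma$ be the covariance matrix of $\E(G\mid S_o)$. Let $\iota(\pi)$ be the supremum of $\frac12\tr\Sigma^2$ over all such couplings.

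\begin{theorem}\label{info}
As $k\to\infty$ we have $I_k(\pi)/\rho_k^2\to\iota(\pi)$. Furthermore
$$\iota(\pi)\leq c_*\mathbb H(\pi),\qquad c_*=\max_{0<t<1}\frac{t^2}{-\log(1-t)}=0.407\ldots,$$
and no smaller constant works for all $\pi$.
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_{m-1}$ be an orthonormal basis of the centered functions in $L^2(\pi)$. The matrix $M_{ab}=\E f_a(S_u)f_b(S_v)$ is symmetric, and $|M_{ab}|\le\rho_k$. The density of $(S_u,S_v)$ with respect to $\pi\otimes\pi$ is $1+\sum M_{ab}f_a\otimes f_b$. Therefore
$$I(S_u;S_v)=\tfrac12\tr M^2+O_\pi(\rho_k^3).$$
For a coupling as above, let $D$ be the matrix with rows $D_a=\E f_a(S_o)G$. Then $\Sigma=D^{\sf T}D$, so $\tr\Sigma^2=\tr(DD^{\sf T})^2$.

For the lower bound, write the coupled variable as a function of $G$ and an independent uniform variable. Apply this function at every vertex. For the coordinates of $G$ use independent Gaussian processes as in Lemma \ref{lower}, with correlation $\rho=(1-o(1))\rho_k$ at distance $k$. Mehler's formula gives $M=\rho DD^{\sf T}+O(\rho^2)$, as required.

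For the upper bound, take any sequence of processes with $k\to\infty$, and for each choose the basis so that $M$ is diagonal. The processes $X^a=f_a(S)$ are uniformly bounded. Let $\tilde y^a$ be the vector $\tilde y$ of Section \ref{marginal} for $X^a$, with $s=3$ and with $\eps$ the sign of $M_{aa}$. By (\ref{cov}) and (\ref{quad}),
$$|M_{aa}|/\rho_k=2\<X^a,\tilde y^a\>-\|\tilde y^a\|^2+o(1).$$
By (\ref{range}), the $\tilde y^a$ are bounded in $L^3$, and each fixed linear combination of them has the form $V^hY$ with $\|Y\|_3$ bounded. Pass to a subsequence along which the basis converges and $(S_o,\tilde y^1_o,\dots,\tilde y^{m-1}_o)$ converges in law. Second moments converge too. By Theorem \ref{clt}, the limit of $(\tilde y_o^a)_a$ is a centered Gaussian vector. Write it as $(b_a\cdot G)_a$, with $G$ standard and coupled to the limit of $S_o$. Then
$$\lim|M_{aa}|/\rho_k=2D_a\cdot b_a-|b_a|^2\leq|D_a|^2=(DD^{\sf T})_{aa}.$$
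Hence $\lim\tr M^2/\rho_k^2\leq\tr\Sigma^2\le2\iota(\pi)$.

The vector $G-\E(G\mid S_o)$ has covariance $1-\Sigma$, and Gaussian laws maximize differential entropy for a given covariance. So
$$\mathbb H(\pi)\geq I(G;S_o)\geq-\tfrac12\log\det(1-\Sigma)\geq\frac{\tr\Sigma^2}{2c_*}.$$
Finally, let $t$ attain $c_*$ and let $0<\delta<t$. By the rate distortion theorem for a Gaussian source \cite[Chapter 10]{CT}, for large $n$ there is a finite-valued function $S_o$ of $G\in\mathbb R^n$ with entropy at most $n(\delta-\frac12\log(1-t))$ and with $\E|G-\E(G\mid S_o)|^2\leq n(1-t+\delta)$. Then $\tr\Sigma\geq n(t-\delta)$, so $\tr\Sigma^2\geq n(t-\delta)^2$. Letting $\delta\to0$ shows that $c_*$ is optimal.
\end{proof}

\end{document}
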